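\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,geometry,enumitem,hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\Ntrop}{N^{\partial,\mathrm{trop}}_{\Delta(\lambda)}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Rot}{Rot}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{expl}[theo]{Example}

\begin{document}

\title{Refined Toric Invariants without a Correspondence Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
G.~Mikhalkin \cite{Mi17} defined a refined count of the oriented real rational curves that meet the boundary of a toric surface at prescribed real and purely imaginary points. For imaginary points on a single toric divisor, T.~Blomme \cite{Bl1} computed this count tropically, by proving a correspondence theorem for real curves. We give a short proof of his formula that uses no correspondence theorem. The sign of a curve is the sign of a Jacobian. Stokes' formula then trades each imaginary pair for a real tangency and a factor $q-q^{-1}$. What remains is the degree of a map at bounded distance from the tropical evaluation map. The argument allows imaginary points on any number of divisors.
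\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Rational curves in toric surfaces}

Let $N=\ZZ^2$, and let $\omega$ be the determinant on $N_\RR=\RR^2$. Fix a multiset $\Delta$ of $m$ primitive vectors of $N$ which span $N_\RR$ and add up to zero. Their rays define a toric surface $\CC\Delta\supset N\otimes\CC^*$. Each distinct vector $\nu$ of $\Delta$ gives a toric divisor $D_\nu$, on which the monomial of exponent $\omega(\cdot,\nu)$ is a coordinate. A rational curve has \textit{degree} $\Delta$ if it is birationally parametrized by
$$\varphi(t)=\chi\prod_\alpha(t-\zeta_\alpha)^{v_\alpha},\qquad \chi\in N\otimes\CC^*,$$
where $v_\alpha$ runs through $\Delta$. We call the points $\zeta_\alpha\in\CC P^1$ the \textit{punctures}. The factor of a puncture at infinity is omitted.

Mikhalkin's correspondence theorem \cite{Mi05} computes by means of tropical curves both the number of such curves through generic points and, for real points, their signed real count, due to J.-Y.~Welschinger \cite{We}. E.~Shustin \cite{Sh} treated pairs of conjugate points. F.~Block and L.~G\"ottsche \cite{BG} introduced a polynomial multiplicity interpolating between the complex and the real ones. Mikhalkin \cite{Mi17} found that this polynomial also counts real curves, once they are sorted by their quantum index.

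\subsection{Quantum index and rotation number}

An \textit{orientation} of a real rational curve, with real parametrization $\varphi$, is the choice of a component $S$ of $\CC P^1\setminus\RR P^1$. It orients $\RR P^1=\partial S$. Let $\Log:N\otimes\CC^*\to N_\RR$ be the coordinatewise logarithm of the modulus. The \textit{quantum index} of the oriented curve $\overrightarrow{C}$ is
$$k(\overrightarrow{C})=\frac{1}{\pi^2}\int_S(\Log\circ\varphi)^*\omega .$$
It is a half-integer if the curve meets the toric divisors only at real or purely imaginary points \cite{Mi17}. The \textit{logarithmic Gauss map} $\RR P^1\to\mathbb{P}(N_\RR)$ records the tangent direction of $\Log\circ\varphi|_{\RR P^1}$. Its target is oriented by $\omega$, and we write $\Rot(\overrightarrow{C})$ for its degree.

\subsection{Refined counts}

Let $l_\nu$ be the multiplicity of $\nu$ in $\Delta$. Choose integers $\lambda=(\lambda_\nu)$ with $0\leqslant 2\lambda_\nu\leqslant l_\nu$, put $s=\sum\lambda_\nu$, and assume $2s<m$. This last condition is automatic if only one $\lambda_\nu$ is non-zero. A \textit{symmetric configuration} $\mathcal{P}$ of type $\lambda$ consists, on each $D_\nu$, of $\lambda_\nu$ pairs of opposite purely imaginary points and $l_\nu-2\lambda_\nu$ pairs of opposite real points. It must satisfy the \textit{Menelaus condition}: the moduli of the coordinates, taken once for a real pair and twice for an imaginary pair, have product $1$.

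Let $\mathcal{S}(\mathcal{P})$ be the set of oriented real rational curves of degree $\Delta$ that meet every pair, and put
\begin{equation}\label{eq-def}
R_\Delta(\mathcal{P})=\frac14\sum_{\overrightarrow{C}\in\mathcal{S}(\mathcal{P})}\sigma(\overrightarrow{C})\,q^{k(\overrightarrow{C})},
\qquad
\sigma(\overrightarrow{C})=(-1)^{m-s-1}(-1)^{\frac{m-\Rot(\overrightarrow{C})}{2}}.
\end{equation}
The constant $(-1)^{m-s-1}$ is discussed in Remark \ref{rem-sign}.

\begin{theo}[Mikhalkin \cite{Mi17}]\label{th-inv}
The polynomial $R_\Delta(\mathcal{P})$ takes the same value $R_{\Delta,\lambda}$ at all generic symmetric configurations of type $\lambda$.
\end{theo}

Let $\Delta(\lambda)$ be obtained from $\Delta$ by replacing, for each $\nu$, $2\lambda_\nu$ copies of $\nu$ with $\lambda_\nu$ copies of $2\nu$. A \textit{rational tropical curve} of degree $\Delta(\lambda)$ is a metric tree with labeled unbounded ends, mapped to $N_\RR$ affinely on each edge. The slopes of the ends are the vectors of $\Delta(\lambda)$, and the outgoing slopes at each vertex add up to zero. The \textit{moment} of an end of slope $n$ through a point $\rho$ is $\omega(n,\rho)$. A trivalent vertex $V$ with outgoing slopes $n,n',n''$ has multiplicity $m_V=|\omega(n,n')|$. Prescribe generic moments with zero sum, and set
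$$\Ntrop=\sum_\Gamma\prod_{V\in\Gamma}\frac{q^{m_V/2}-q^{-m_V/2}}{q^{1/2}-q^{-1/2}},$$
where $\Gamma$ runs over the tropical curves with these moments. The result is independent of the moments \cite{Bl0}. We prove the following formula.

\begin{theo}[Blomme]\label{th-main}
The two refined counts are related by
$$R_{\Delta,\lambda}=\frac{(q^{1/2}-q^{-1/2})^{m-2-s}}{(q-q^{-1})^{s}}\,\Ntrop
=\frac{(q^{1/2}-q^{-1/2})^{m-2-2s}}{(q^{1/2}+q^{-1/2})^{s}}\,\Ntrop .$$
\end{theo}

The case $s=0$ is due to Mikhalkin \cite{Mi17}, and the case $\lambda=(s,0,\dots,0)$ is the main theorem of \cite{Bl1}. The sequel \cite{Bl2} treats arbitrary $\lambda$, with complex points that are not purely imaginary. A curve may then contain either $\{p,\bar p\}$ or $\{-p,-\bar p\}$, and the formula there has an extra factor $2^s$.

\begin{rem}\label{rem-sign}
In \cite{Bl1} the sign $\sigma$ is printed without the constant $(-1)^{m-s-1}$. This constant does not affect Theorem \ref{th-inv}, and it is implicit in the vertex by vertex computation of \cite{Bl1}. It cannot be dropped from Theorem \ref{th-main}. For $\Delta=\{\pm(1,0),\pm(0,1)\}$ and $s=0$, the right-hand side is $q-2+q^{-1}$. But the curves of index $1$ have $\Rot=-2$, so the printed sign would count all of them negatively.
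\end{rem}

The proof in \cite{Bl1} classifies real structures on tropical curves and proves a real version of I.~Tyomkin's realization theorem \cite{Ty}. It then computes the indices of local models from their coamoebas and adds up the possible gluings. The alternative proof in \cite{Bl1} and the computations in \cite{Bl2,Bl3} also rest on correspondence theorems. Here no tropical curve is lifted. We regard the boundary points of a curve as an explicit function $\Phi$ of its punctures, and make three observations.
\begin{itemize}[label=-]
\item The Jacobian matrix of $\Phi$ is essentially the Bezout matrix of the logarithmic Gauss map. Hence $\sigma$ is the local degree of $\Phi$.
\item If the arguments of the $s$ imaginary pairs are left free, the solutions form a compact manifold with corners. At its vertices all punctures are real. By Stokes' formula, the refined count of these vertices is $(q-q^{-1})^sR_{\Delta,\lambda}$.
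\item For real punctures, replacing $\log(e^g+e^{g'})$ with $\max(g,g')$ turns the evaluation map into the tropical one, and does not change its degree.
\end{itemize}
Apart from the two invariance statements that define the sides of Theorem \ref{th-main}, we use only basic differential topology and Hermite's theorem on Bezout matrices.

Several ingredients have precedents. For rational Harnack curves, R.~Kenyon and A.~Okounkov \cite{KO} used the properness of this map and the symmetry of its Jacobian; see also \cite{Ol}. Blomme \cite{Bl3} defines signs through the orientation behavior of the evaluation map, in order to prove invariance in higher dimension. Formulas for the index of a rational curve are given in \cite{Mi17} for real punctures and in \cite{Bl2} in general, and Lemma \ref{lem-index} is a variant of them. Applying Stokes' formula to angle forms on configurations in a half-plane goes back to M.~Kontsevich \cite{Ko}. The proof of Lemma \ref{lem-compact} is the usual approximation by trees \cite{Gr}. The sum over orders in Proposition \ref{prop-real} is the expansion of the refined multiplicity as an iterated commutator, as in \cite{FS}. F.~Bihan \cite{Bi} compares topological and piecewise linear degrees for sparse polynomial maps.

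Section \ref{sec-trop} puts coordinates on the space of tropical curves. Section \ref{sec-real} does the same for real curves and computes their index and sign. Section \ref{sec-count} contains the two counting arguments and the proof of Theorem \ref{th-main}.

\section{Tropical curves and rooted trees}\label{sec-trop}

\subsection{Notations}

Write $\Delta(\lambda)=(n_0,\dots,n_d)$, where $d=m-s-1$ and $n_1,\dots,n_s$ are the doubled vectors. Since $n_0\notin 2N$, we have $s<d$. Unless stated otherwise, $a,b,c$ lie in $\{1,\dots,d\}$ and $j$ lies in $\{1,\dots,s\}$. Put
$$\omega_{ab}=\omega(n_a,n_b),\qquad \RR^d_0=\Big\{\eta\in\RR^d:\sum\eta_a=0\Big\},$$
and give $\RR^d_0$ the maximum norm.

By a \textit{tree} we mean a trivalent tree $T$ with ends labeled $0,\dots,d$, rooted at the end $0$. We identify each of its $d-1$ vertices with the set $V\subset\{1,\dots,d\}$ of ends descending from it. The two branches at $V$ give a partition $V=V'\sqcup V''$. Put $n_V=\sum_{a\in V}n_a$ and $w_V=\omega(n_{V'},n_{V''})$. Exchanging the branches changes the sign of $w_V$. For $a\neq b$, let $a\vee b$ be the smallest vertex containing both.

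\subsection{The tropical evaluation map}

Give each vertex of $T$ a real \textit{height} $h_V$. Let $C_T\subset\RR^{d-1}$ be the cone where $h_V\leqslant h_U$ whenever $V\subset U$. Define a linear map
$$L_T:\RR^{d-1}\to\RR^d_0,\qquad L_T(h)_a=\sum_{b\neq a}\omega_{ba}\,h_{a\vee b}.$$

\begin{lem}\label{lem-trop}
The tropical curves of degree $\Delta(\lambda)$ with underlying tree $T$, whose end $0$ has moment zero, correspond bijectively to the interior points $h$ of $C_T$. The moments of the other ends are given by $L_T(h)$, and $m_V=|w_V|$.
\end{lem}

\begin{proof}
By balancing, the edge going to $V$ from its parent $U$ has slope $n_V$, so $m_V=|w_V|$. Place $V$ at $\rho_V=-\sum_b h_{V\vee b}\,n_b$, where $V\vee b$ is the smallest vertex containing $V$ and $b$. Then $\rho_V-\rho_U=(h_U-h_V)n_V$, so the differences $h_U-h_V$ are the edge lengths. The top vertex $V$ lies at $h_Vn_0$, which is an arbitrary point of the line of moment zero. An end $a$ attached to a vertex $V$ has moment $\omega(n_a,\rho_V)=L_T(h)_a$.
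\end{proof}

Curves that are not trivalent come from the boundaries $\partial C_T$. Let $W\subset\RR^d_0$ be the union of the sets $L_T(\partial C_T)$ and of the images of the non-invertible maps $L_T$. It is a finite union of polyhedral cones of positive codimension. For $\mu\notin W$, Lemma \ref{lem-trop} gives
\begin{equation}\label{eq-trop}
(q^{1/2}-q^{-1/2})^{d-1}\Ntrop=\sum_{T:\ \mu\in L_T(C_T)}\ \prod_V\big(q^{|w_V|/2}-q^{-|w_V|/2}\big).
\end{equation}

\section{Quantum indices and signs of real rational curves}\label{sec-real}

\subsection{The evaluation map}

Let $\HH$ be the open upper half-plane. Let $X$ be the set of tuples $z$ of distinct points $z_a=x_a+iy_a$ such that $x\in\RR^d_0$, $y_j\geqslant0$ for $j\leqslant s$, and $y_a=0$ for $a>s$. It is a manifold with corners in the vector space $E=\RR^d_0\times\RR^s$, of dimension $m-2$. Its \textit{faces}, including $X$ itself, are defined by the vanishing of some of the $y_j$. Let $X^\circ$ be the interior, and let $X_\RR$ be the face where all the $y_j$ vanish. Put
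$$\ell_a(t)=\tfrac12\log|(t-z_a)(t-\bar z_a)|,\qquad \delta_{ab}=\ell_a(z_b)=\ell_b(z_a),$$
$$F_a=\sum_{b\neq a}\omega_{ba}\,\delta_{ab},\qquad
\theta_j=\sum_{b\neq j}\frac{\omega_{bj}}{2}\arg\big((z_j-z_b)(z_j-\bar z_b)\big).$$
Since $\omega_{bj}$ is even, $\theta_j$ is well defined modulo $2\pi$. We obtain a smooth map
$$\Phi=(F,\theta):X\longrightarrow\RR^d_0\times(\RR/2\pi\ZZ)^s,$$
whose differential is an endomorphism of $E$. Note that
\begin{equation}\label{eq-face}
\theta_j=0\quad\text{on the face } y_j=0 .
\end{equation}
A point $z\in X^\circ$ defines a real parametrized curve, which we orient by $\HH$:
$$\varphi_z(t)=\prod_{j\leqslant s}\big((t-z_j)(t-\bar z_j)\big)^{n_j/2}\prod_{a>s}(t-z_a)^{n_a},
\qquad \Log\circ\varphi_z=\sum_a\ell_a\,n_a .$$

Label the pairs of a symmetric configuration $\mathcal{P}$ by $0,\dots,d$, in accordance with $\Delta(\lambda)$. For $0\leqslant a\leqslant d$, let $\xi_a$ be the monomial of exponent $\omega(\cdot,n_a)$. On its divisor, a real pair is given by $\xi_a=\pm e^{\mu_a}$. An imaginary pair is given by $\xi_j=-e^{\mu_j}$, because $\xi_j$ is the square of the coordinate. The Menelaus condition says that the real numbers $\mu_0,\dots,\mu_d$ add up to zero. Translations by $N\otimes\RR_{>0}$ preserve indices and signs, so we assume $\mu_0=0$. Configurations are then parametrized by $\mu\in\RR^d_0$. Write $\bpi=(\pi,\dots,\pi)$. By \eqref{eq-face}, the fiber $\Phi^{-1}(\mu,\bpi)$ lies in $X^\circ$.

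\begin{lem}\label{lem-param}
If the pairs of $\mathcal{P}$ are distinct, then $(\varepsilon,z)\mapsto\varepsilon\varphi_z$ is a bijection from $\{\pm1\}^2\times\Phi^{-1}(\mu,\bpi)$ to $\mathcal{S}(\mathcal{P})$.
\end{lem}

\begin{proof}
A curve of $\mathcal{S}(\mathcal{P})$ contains a point of each real pair and both points of each imaginary pair. These are $m$ distinct points, so each is the image of exactly one puncture. Real points thus come from real punctures, and conjugate points from conjugate punctures. Choose the parameter so that $S=\HH$, the puncture $0$ is at infinity, and the other punctures $z_1,\dots,z_d$ of $\overline{\HH}$ satisfy $\sum x_a=0$. The parametrization is then $\chi\varphi_z$ with $\chi$ real, and it is unique up to $t\mapsto\tau t$ with $\tau>0$.

The condition at infinity reads $|\xi_0(\chi)|=1$, that is, $\Log\chi\in\RR n_0$. Since $\varphi_z(\tau t)=\tau^{-n_0}\varphi_{z/\tau}(t)$, exactly one $\tau$ brings $\chi$ into $\{\pm1\}^2$. The value of $\xi_a$ at the puncture $z_a$ is then $\pm e^{F_a}$ for $a>s$, and $e^{F_a+i\theta_a}$ for $a\leqslant s$. So the remaining conditions read $\Phi(z)=(\mu,\bpi)$. Conversely, for such a $z$ the punctures of $\varepsilon\varphi_z$ have primitive exponents and distinct images, so $\varepsilon\varphi_z$ is birational onto a curve of $\mathcal{S}(\mathcal{P})$.
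\end{proof}

The index and the sign of $\varepsilon\varphi_z$ do not depend on $\varepsilon$. We denote them by $k(z)$ and $\sigma(z)$.

\subsection{The quantum index}

\begin{lem}\label{lem-index}
For $z\in X^\circ$, with arguments taken in $[0,\pi]$, we have
\begin{equation}\label{eq-index}
k(z)=\sum_{a<b}\omega_{ab}\Big(\frac12-\frac{\arg(z_b-\bar z_a)}{\pi}\Big).
\end{equation}
This formula extends $k$ smoothly to $X$, and $\pi\,\dd k=-\sum_j\dd\theta_j$.
\end{lem}

\begin{proof}
By bilinearity, $\pi^2k=\sum_{a<b}\omega_{ab}A_{ab}$ with $A_{ab}=\int_\HH\dd\ell_a\wedge\dd\ell_b$. The integrand is $O(|t-z_a|^{-1})$ near $z_a$, likewise near $z_b$, and $O(|t|^{-3})$ at infinity. These bounds are locally uniform in the distinct points $z_a,z_b\in\overline{\HH}$. So $A_{ab}$ is continuous in these points, and it suffices to compute it when both lie in $\HH$. Stokes' formula gives
$$A_{ab}=\frac12\int_\RR(\ell_a\ell_b'-\ell_b\ell_a')\,\dd t,\qquad
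\ell_a'(t)=\frac12\Big(\frac1{t-z_a}+\frac1{t-\bar z_a}\Big),$$
since small circles around $z_a,z_b$ and large half-circles contribute nothing in the limit. By symmetry, $A_{ab}=0$ when $x_a=x_b$. As $\partial\ell_b/\partial x_b=-\ell_b'$, integration by parts and the residue theorem give
$$\frac{\partial A_{ab}}{\partial x_b}=\int_\RR\ell_a'\ell_b'\,\dd t=\pi\,\frac{y_a+y_b}{|z_b-\bar z_a|^2}=-\pi\,\frac{\partial}{\partial x_b}\arg(z_b-\bar z_a).$$
This proves \eqref{eq-index}.

For $a>s$ the product $(z_a-z_b)(z_a-\bar z_b)$ is positive. Hence
$$\sum_j\dd\theta_j=\sum_{a\neq b}\frac{\omega_{ba}}2\big(\dd\arg(z_a-z_b)+\dd\arg(z_a-\bar z_b)\big).$$
Under the exchange of $a$ and $b$, the first form in the bracket is symmetric and the second is antisymmetric. The sum is therefore $\sum_{a<b}\omega_{ab}\,\dd\arg(z_b-\bar z_a)=-\pi\,\dd k$.
\end{proof}

\subsection{The sign as a local degree}

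Let $P_1,P_2$ be real polynomials such that $P_1+iP_2$ has degree $e$. Their \textit{Bezout matrix} is the symmetric $e\times e$ matrix of the coefficients of the polynomial
$$\frac{P_1(t)P_2(t')-P_2(t)P_1(t')}{t-t'}.$$

\begin{theo}[Hermite \cite{He}, see \cite{KN}]\label{th-hermite}
The Bezout matrix is invertible if and only if $P_1$ and $P_2$ have no common complex root. In that case, its number of negative eigenvalues is the number of roots of $P_1+iP_2$ in $\HH$, counted with multiplicity.
\end{theo}

Fix $z\in X^\circ$. Let $\zeta_1,\dots,\zeta_{m-1}$ be the finite punctures $z_1,\dots,z_d,\bar z_1,\dots,\bar z_s$ of $\varphi_z$, and let $v_\alpha$ be their exponents. The logarithmic derivative of $\varphi_z$ is
$$G(t)=\sum_\alpha\frac{v_\alpha}{t-\zeta_\alpha}=\sum_a\ell_a'(t)\,n_a=\frac{(P_1(t),P_2(t))}{Q(t)},\qquad Q(t)=\prod_\alpha(t-\zeta_\alpha).$$
Here $\ell_a'$ is the rational function written above, and $P_1,P_2$ are real polynomials. Their common roots are the zeros of $G$ in $\CC$. Since $tG(t)\to-n_0$ at infinity, $P_1+iP_2$ has degree $m-2$.

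Consider the bilinear form on $E$ given by
$$B(u,u')=\sum_a\dd x_a(u)\,\dd F_a(u')-\sum_j\dd y_j(u)\,\dd\theta_j(u').$$
In an orthonormal basis for the standard scalar product, its determinant is $(-1)^s\det\dd\Phi$.

\begin{lem}\label{lem-bezout}
In a suitable basis of $E$, the matrix of $B$ is the Bezout matrix of $P_1$ and $P_2$.
\end{lem}

\begin{proof}
Identify $E$ with the space of velocities $(u_\alpha)$ of the points $\zeta_\alpha$ that are compatible with conjugation, modulo $\RR(1,\dots,1)$. The differential of $\sum_{\beta\neq\alpha}\omega(v_\beta,v_\alpha)\log(\zeta_\alpha-\zeta_\beta)$ is $\dd F_a$ if $\zeta_\alpha=z_a$ is real, and $\frac12(\dd F_j\pm i\,\dd\theta_j)$ if $\zeta_\alpha$ is $z_j$ or $\bar z_j$. Hence
$$B(u,u')=\sum_{\alpha\neq\beta}\omega(v_\beta,v_\alpha)\,u_\alpha\,\frac{u'_\alpha-u'_\beta}{\zeta_\alpha-\zeta_\beta}.$$
For real $t$, let $u(t)\in E$ have components $1/(t-\zeta_\alpha)$. Then
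\begin{equation}\label{eq-bezout}
B\big(u(t),u(t')\big)=\sum_{\alpha,\beta}\frac{\omega(v_\beta,v_\alpha)}{(t'-\zeta_\beta)(t-\zeta_\alpha)(t'-\zeta_\alpha)}
=\frac{\omega\big(G(t),G(t')\big)}{t-t'},
\end{equation}
because $\sum_\alpha\frac{v_\alpha}{(t-\zeta_\alpha)(t'-\zeta_\alpha)}=\frac{G(t')-G(t)}{t-t'}$.

The $m-1$ components of $Q(t)u(t)$ are linearly independent monic polynomials of degree $m-2$. So the coefficient of $t^{m-2}$ is zero in $E$, and the coefficients of $1,t,\dots,t^{m-3}$ form a basis of $E$. Multiplying \eqref{eq-bezout} by $Q(t)Q(t')$ gives the matrix of $B$ in this basis.
\end{proof}

\begin{prop}\label{prop-sign}
If $z\in X^\circ$ is a regular point of $\Phi$, then $\sigma(z)=\sgn\det\dd\Phi(z)$. For almost every $\mu\in\RR^d_0$, the point $(\mu,\bpi)$ is a regular value of $\Phi$.
\end{prop}

\begin{proof}
Let $z$ be regular, and let $r$ be the number of roots of $P=P_1+iP_2$ in $\HH$. By Lemma \ref{lem-bezout} and Theorem \ref{th-hermite}, $P$ has no real root and $\sgn\det\dd\Phi=(-1)^{r+s}$. The logarithmic Gauss map is $t\mapsto\arg P(t)$ modulo $\pi$, so its degree is $r-(m-2-r)$. By \eqref{eq-def}, $\sigma(z)=(-1)^{m-s-1}(-1)^{m-1-r}=(-1)^{r+s}$.

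Now let $z$ be critical. We claim that the image of $\dd\Phi$ does not contain $\RR^d_0\times\{0\}$. By Theorem \ref{th-hermite}, $G(t_0)=0$ for some $t_0\in\CC$. The vectors $u(t')$ span $E$, so by \eqref{eq-bezout} the rational function $B(u(t),u')$ vanishes at $t_0$ for every $u'\in E$. If $\dd\Phi(u')=(\eta,0)$, this function is $\sum_a\ell_a'(t)\eta_a$. If every $\eta\in\RR^d_0$ occurred, all the numbers $\ell_a'(t_0)$ would be equal. As $z_d$ is real, we would get $G(t_0)=-n_0/(t_0-z_d)\neq0$. This proves the claim.

The critical points with $\theta=\bpi$ form a semialgebraic set, hence a finite union of submanifolds. By the claim, the restriction of $F$ to any of them is nowhere a submersion. By Sard's theorem, their images under $F$ have measure zero.
\end{proof}

\section{Refined curve counting and proof of the result}\label{sec-count}

\subsection{Compactness of the fibers}

Put $K=d\sum_{a,b}|\omega_{ab}|$. We call $\mu\in\RR^d_0$ \textit{remote} if its distance to $W$ exceeds $K$. Remote points form a non-empty open set. For remote $\mu$ and any tree $T$,
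\begin{equation}\label{eq-bounded}
\{h\in\RR^{d-1}:\|L_T(h)-\mu\|\leqslant K\}\quad\text{is bounded.}
\end{equation}
Indeed, this set is empty unless $L_T$ is invertible.

\begin{lem}\label{lem-compact}
If $\mu$ is remote, then $F^{-1}(\mu)\subset X$ is compact.
\end{lem}

\begin{proof}
For $z\in X$ and distinct $a,b,c$ we have
$$\delta_{ac}\leqslant\max(\delta_{ab},\delta_{bc})+\log2 .$$
To see this, assume by symmetry that $|z_b-z_c|\leqslant|z_a-z_b|$. As $|z_a-z_b|\leqslant|z_a-\bar z_b|$, we get $|z_a-z_c|\leqslant2|z_a-z_b|$ and $|z_a-\bar z_c|\leqslant2|z_a-\bar z_b|$.

Start from the partition of $\{1,\dots,d\}$ into singletons. Choose $a,b$ in different blocks with $\delta_{ab}$ minimal, merge these blocks into a block $V$, put $h_V=\delta_{ab}$, and repeat. This produces a tree $T$ and a point $h\in C_T$. For all $a\neq b$ we have
$$h_{a\vee b}\leqslant\delta_{ab}\leqslant h_{a\vee b}+d .$$
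The first inequality holds by minimality. The second holds because $a$ and $b$ are joined by a chain of fewer than $d$ steps, each with $\delta\leqslant h_{a\vee b}$. Thus $\|F(z)-L_T(h)\|\leqslant K$.

By \eqref{eq-bounded}, all the $\delta_{ab}$ are therefore bounded on $F^{-1}(\mu)$. Since $\delta_{ad}=\log|z_a-z_d|$ and $\sum x_a=0$, the points $z_a$ are bounded. The lower bound on $\delta_{ab}$ then keeps $|z_a-z_b|$ away from zero.
\end{proof}

\subsection{From complex punctures to real punctures}

From now on, we assume that $\mu$ is remote, that it is a regular value of the restriction of $F$ to every face of $X$, and that $(\mu,\bpi)$ is a regular value of $\Phi$. Let $F_\RR$ be the restriction of $F$ to $X_\RR$, which is an open subset of $\RR^d_0$. By Lemma \ref{lem-compact}, the following sums are finite:
$$Z=\sum_{\Phi(z)=(\mu,\bpi)}\sgn\det\dd\Phi(z)\;q^{k(z)},\qquad
Z_\RR=\sum_{F_\RR(z)=\mu}\sgn\det\dd F_\RR(z)\;q^{k(z)} .$$

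\begin{prop}\label{prop-stokes}
We have $(q-q^{-1})^s\,Z=Z_\RR$.
\end{prop}

\begin{proof}
It suffices to prove this for real $q>1$. For $0\leqslant j\leqslant s$, the set
$$Y_j=F^{-1}(\mu)\cap\{y_1=\dots=y_j=0\}$$
is a compact manifold with corners, of dimension $s-j$. Fix a volume form $\Omega$ on $\RR^d_0$. Orient $Y_j$ by declaring a form $\gamma$ positive when $F^*\Omega\wedge\gamma$ is a positive multiple of $x^*\Omega\wedge\dd y_{j+1}\wedge\dots\wedge\dd y_s$ on the face $y_1=\dots=y_j=0$. As $y_j$ increases inwards, this is opposite to the orientation of $Y_j$ as a part of $\partial Y_{j-1}$. Put
$$I_j=\int_{Y_j}q^k\,\dd\theta_{j+1}\wedge\dots\wedge\dd\theta_s ,$$
so that $I_s=Z_\RR$. We compute $I_0$ in two ways.

By \eqref{eq-face} and Lemma \ref{lem-index}, on $Y_{j-1}$ we have
$$q^k\,\dd\theta_j\wedge\dots\wedge\dd\theta_s=-\frac{\pi}{\log q}\,\dd\big(q^k\,\dd\theta_{j+1}\wedge\dots\wedge\dd\theta_s\big).$$
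By \eqref{eq-face} again, the form in brackets vanishes on all boundary faces of $Y_{j-1}$ except $Y_j$. Stokes' formula gives $I_{j-1}=\frac{\pi}{\log q}I_j$. Hence
$$I_0=\Big(\frac{\pi}{\log q}\Big)^sZ_\RR .$$

On the other hand, let $Y'\subset Y_0$ be the preimage under $\theta$ of the open cube $(0,2\pi)^s$. The rest of $Y_0$ maps to a set of measure zero, so it does not contribute to $I_0$. By \eqref{eq-face}, $Y'$ has no boundary. Each of its components maps properly to the cube, with a degree that can be computed over the center $\bpi$. The local degree at a point over $\bpi$ is $\sgn\det\dd\Phi$. By Lemma \ref{lem-index}, the function $k-\sum_j(1-\theta_j/\pi)$ is constant on each component, and over $\bpi$ it equals $k$. The change of variables formula now gives
$$I_0=Z\cdot\Big(\int_0^{2\pi}q^{1-\vartheta/\pi}\,\dd\vartheta\Big)^s=\Big(\frac{\pi}{\log q}\Big)^s(q-q^{-1})^s\,Z .$$
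Comparing the two values of $I_0$ proves the proposition.
\end{proof}

\begin{expl}
Let $d=2$, $s=1$ and $\omega_{21}=2w>0$. Then $Y_0$ is a half-circle with coordinate $\phi=\arg(z_1-z_2)\in[0,\pi]$, on which $\theta_1=2w\phi$ and $k=w-2w\phi/\pi$. The proposition reads $(q-q^{-1})(q^{w-1}+q^{w-3}+\dots+q^{1-w})=q^w-q^{-w}$. This recovers the contribution of the quadrivalent vertex in \cite{Bl1}.
\end{expl}

\subsection{From real punctures to tropical curves}

\begin{prop}\label{prop-real}
We have $Z_\RR=(q^{1/2}-q^{-1/2})^{d-1}\Ntrop$.
\end{prop}

\begin{proof}
The components of $X_\RR$ correspond to the orders of the points $x_a$ on the line. Consider one of them, and relabel so that $x_1<\dots<x_d$. By \eqref{eq-index}, $k$ has the constant value $\frac12\sum_{a<b}\omega_{ab}$ on it. For $1\leqslant c<d$, take the coordinates $g_c=\log(x_{c+1}-x_c)$ on this component, which identify it with $\RR^{d-1}$. On the target take the coordinates $\eta^c=\eta_{c+1}+\dots+\eta_d$. The two systems define the same orientation of $\RR^d_0$, because $\sum_ax_a\eta_a=\sum_c(x_{c+1}-x_c)\eta^c$. We compare the maps
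$$F_\RR^c(g)=\sum_{a\leqslant c<b}\omega_{ab}\log(e^{g_a}+\dots+e^{g_{b-1}}),\qquad
L^c(g)=\sum_{a\leqslant c<b}\omega_{ab}\max(g_a,\dots,g_{b-1}).$$

Call a tree \textit{compatible} with the order if all its vertices are intervals, and then let $V'$ be the left branch of each vertex $V$. For such a tree, $c\mapsto c\vee(c+1)$ is a bijection onto the vertices. Setting $g_c=h_{c\vee(c+1)}$ makes $C_T$ a cone in the space of the $g_c$. On this cone $\max(g_a,\dots,g_{b-1})=h_{a\vee b}$, so $L=L_T$. These cones cover $\RR^{d-1}$ and have disjoint interiors: one finds $T$ from $g$ by cutting $\{1,\dots,d\}$ at the largest $g_c$ and repeating on both parts.

Let $V=c\vee(c+1)$. If $a\leqslant c<b$, then $a\vee b\supset V$, with equality exactly when $a\in V'$ and $b\in V''$. So $L_T^c$ is $w_Vh_V$ plus a combination of heights of larger vertices. Thus $L_T$ is triangular, with determinant $\prod_Vw_V$.

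Each logarithm in $F_\RR$ differs from the corresponding maximum by at most $\log d$, so $\|F_\RR-L\|\leqslant K$. By \eqref{eq-bounded}, the preimages of $\mu$ stay in a bounded set during the linear homotopy from $F_\RR$ to $L$. The two maps therefore have the same Brouwer degree over $\mu$. As $\mu\notin W$, each point of $L^{-1}(\mu)$ is interior to a cone on which $L_T$ is invertible. Moreover $k=\frac12\sum_Vw_V$ for every compatible tree. The contribution of our component to $Z_\RR$ is thus
$$\sum_{\substack{T\text{ compatible}\\ \mu\in L_T(C_T)}}\ \prod_V\sgn(w_V)\,q^{w_V/2}.$$

Now sum over all orders. For a fixed tree $T$, a compatible order amounts to an independent choice of left branch at each vertex. The two choices at $V$ give opposite values of $w_V$, and the condition $\mu\in L_T(C_T)$ does not involve them. So each tree satisfying this condition contributes $\prod_V(q^{|w_V|/2}-q^{-|w_V|/2})$. We conclude by \eqref{eq-trop}.
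\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{th-main}]
By Sard's theorem and Proposition \ref{prop-sign}, almost every remote $\mu$ satisfies the regularity assumptions made above. Choose one whose configuration $\mathcal{P}$ has distinct pairs and is generic in the sense of Theorem \ref{th-inv}. Lemma \ref{lem-param} and Proposition \ref{prop-sign} give $R_{\Delta,\lambda}=R_\Delta(\mathcal{P})=Z$. By Propositions \ref{prop-stokes} and \ref{prop-real},
$$(q-q^{-1})^sR_{\Delta,\lambda}=Z_\RR=(q^{1/2}-q^{-1/2})^{m-2-s}\,\Ntrop .$$
The second expression in the theorem follows by factoring $q-q^{-1}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bi} F.~Bihan, \textit{Topological degree of sparse polynomial maps}, arXiv:2610.29808.

\bibitem{BG} F.~Block and L.~G\"ottsche, \textit{Refined curve counting with tropical geometry}, Compos. Math. 152 (2016), 115--151.

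\bibitem{Bl0} T.~Blomme, \textit{A Caporaso-Harris type formula for relative refined invariants}, arXiv:1912.06453.

\bibitem{Bl1} T.~Blomme, \textit{A tropical computation of refined toric invariants}, arXiv:2001.09305.

\bibitem{Bl2} T.~Blomme, \textit{Computation of refined toric invariants II}, arXiv:2007.02275.

\bibitem{Bl3} T.~Blomme, \textit{Refined count of real oriented rational curves}, arXiv:2107.07286.

\bibitem{FS} S.~A.~Filippini and J.~Stoppa, \textit{Block-G\"ottsche invariants from wall-crossing}, arXiv:1212.4976.

\bibitem{Gr} M.~Gromov, \textit{Hyperbolic groups}, in: Essays in Group Theory, Springer, 1987, 75--263.

\bibitem{He} C.~Hermite, \textit{Sur le nombre des racines d'une \'equation alg\'ebrique comprises entre des limites donn\'ees}, J. Reine Angew. Math. 52 (1856), 39--51.

\bibitem{KO} R.~Kenyon and A.~Okounkov, \textit{Planar dimers and Harnack curves}, Duke Math. J. 131 (2006), 499--524.

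\bibitem{Ko} M.~Kontsevich, \textit{Deformation quantization of Poisson manifolds}, Lett. Math. Phys. 66 (2003), 157--216.

\bibitem{KN} M.~G.~Krein and M.~A.~Naimark, \textit{The method of symmetric and Hermitian forms in the theory of the separation of the roots of algebraic equations}, Linear and Multilinear Algebra 10 (1981), 265--308.

\bibitem{Mi05} G.~Mikhalkin, \textit{Enumerative tropical algebraic geometry in $\RR^2$}, J. Amer. Math. Soc. 18 (2005), 313--377.

\bibitem{Mi17} G.~Mikhalkin, \textit{Quantum indices and refined enumeration of real plane curves}, Acta Math. 219 (2017), 135--180.

\bibitem{Ol} J.~A.~Olarte, \textit{The moduli space of Harnack curves in toric surfaces}, arXiv:1706.02399.

\bibitem{Sh} E.~Shustin, \textit{A tropical calculation of the Welschinger invariants of real toric Del Pezzo surfaces}, J. Algebraic Geom. 15 (2006), 285--322.

\bibitem{Ty} I.~Tyomkin, \textit{Enumeration of rational curves with cross-ratio constraints}, Adv. Math. 305 (2017), 1356--1383.

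\bibitem{We} J.-Y.~Welschinger, \textit{Invariants of real symplectic 4-manifolds and lower bounds in real enumerative geometry}, Invent. Math. 162 (2005), 195--234.

\end{thebibliography}

\end{document}
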